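\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,slashed}

\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\tJ}{\tilde{J}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\ds}{\slashed{\partial}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cc}{\mathrm{c.c.}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Common Mirror Backgrounds for D1-branes in Uniform Gauge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}
We determine when one type IIB background reproduces the double Wick
rotation of the uniform gauge bosonic D1-brane action for several
values of the electric flux. For $AdS_5\times S^5$ and for all
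concentric LLM geometries we construct, for any two fluxes, a
one-parameter family of real supergravity solutions with this
property. We prove that no such solution exists for three fluxes.
\end{abstract}
\end{titlepage}

\section{Introduction and Summary}

The integrability approach to the AdS/CFT correspondence\footnote{See
\cite{AFrev,Brev} for reviews.} obtains the spectrum of the
$AdS_5\times S^5$ string from the thermodynamics of the mirror model,
which is the double Wick rotation of the light cone gauge world-sheet
theory \cite{AF}. Arutyunov and van Tongeren showed that the mirror
model is itself a gauge fixed string, moving in a different solution
of supergravity \cite{AvT1,AvT2}. This mirror background has a
non-constant dilaton and a vanishing axion.

It is natural to ask whether other objects of string theory see the
same mirror background. Kluso\v{n} derived the uniform gauge D1-brane
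action for block diagonal metrics and studied its double Wick rotation
\cite{K1}. He found that the transformation of the background involves
the electric flux $n$ and has to preserve
\begin{equation}\label{comb}
e^{-2\Phi}+(n-C^{(0)})^2 \ .
\end{equation}
The background of \cite{AvT1} violates this condition. A running axion
could compensate for the dilaton, but it was suggested in \cite{K1}
that such configurations do not solve the supergravity equations. The
discrepancy was explained in \cite{K2}: at fixed flux the D1-brane is
a fundamental string in an S-dual frame, and the mirror map acts in
that frame. These results give a mirror for one kind of string at a
time. To our knowledge it has remained open whether different strings
in $AdS_5\times S^5$ can share a mirror that solves the supergravity
equations.

We answer this question. We label a string by its charge $q=(n,m)$,
so that $(1,0)$ is the fundamental string and $(n,1)$ is the D1-brane
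with flux $n$. Charges are called different when they are not
proportional. Our results are the following.
\begin{itemize}
\item We allow all components of the metric and of the two-forms, and
show that the gauge fixed action determines the couplings of the
string up to trivial transformations. This gives necessary and
sufficient conditions for any set of charges to have a common real
mirror, before the field equations are imposed.
\item For five-form backgrounds with a suitable pair of Killing
spinors, \emph{any two charges have a one-parameter family of common
mirrors that are real solutions of type IIB supergravity}. This class
contains $AdS_5\times S^5$ and all concentric LLM geometries. For
$AdS_5\times S^5$ the new solution has the metric of \cite{AvT1} and a
running dilaton and axion for which (\ref{comb}) is constant. Thus the
configurations doubted in \cite{K1} exist.
\item In all these examples \emph{no supergravity solution is a mirror
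for three different charges}. The number two is therefore optimal.
\end{itemize}
As in \cite{K1}, we work locally and with the classical bosonic action.
We make no claim about world-volume fermions.

Two earlier ideas led us to the new solutions. Lunin, Roiban and
Tseytlin found deformed $AdS_2\times S^2$ solutions in which a
combination analogous to (\ref{comb}) is constant \cite{LRT}, and
their limit of large deformation suggested the form of our scalars.
Our ansatz for the fluxes is modelled on fermionic T-duality
\cite{BM,BRTW}, whose reality properties were studied in
\cite{BB,GP}. That duality cannot be applied directly to the mirror of
$AdS_5\times S^5$, which has no Killing spinors \cite{AvT1}, and we
verify all field equations independently of it.

The paper is organized as follows. In section \ref{second} we fix the
uniform gauge and reconstruct the background from the action. In
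section \ref{third} we perform the double Wick rotation and classify
common mirrors. In section \ref{fourth} we impose the supergravity
equations, and in section \ref{fifth} we treat $AdS_5\times S^5$ and
the LLM geometries.

\section{Uniform Gauge Fixing at Arbitrary Flux}\label{second}

We set $2\pi\alpha'=1$ and start from
\begin{equation}
S=-\int d\tau d\sigma\, e^{-\Phi}\sqrt{-\det(g+b+F)}
+\int\left[C^{(0)}(b+F)+C^{(2)}\right] \ .
\end{equation}
The momentum conjugate to the gauge field is a constant $n$, and the
remaining constraints are \cite{K1}
\begin{align}
\mH_\sigma&=p_Mx'^M \ ,\qquad
\mH_\tau=\Pi_Mg^{MN}\Pi_N+|n-\mT|^2g_{MN}x'^Mx'^N \ ,\nonumber\\
\Pi_M&=p_M-(nb_{MN}+C^{(2)}_{MN})x'^N \ ,\qquad
\mT=C^{(0)}+ie^{-\Phi} \ .
\end{align}
Up to normalization these are the constraints of the Nambu-Goto
Lagrangian $-\sqrt{-\det G}+B_{\tau\sigma}$ with $m=1$ in
\begin{equation}\label{GB}
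G=|n-m\mT|\,g=\sqrt{M(q)}\,g_E \ ,\qquad B=nb+mC^{(2)} \ .
\end{equation}
Here $g_E=e^{-\Phi/2}g$ is the Einstein metric and
$M(q)=e^{\Phi}|n-m\mT|^2$ is a positive quadratic form of unit
determinant. For general $q$, (\ref{GB}) gives the familiar couplings
of the $SL(2)$ multiplet of strings \cite{Schwarz,Tseytlin}.

We assume that the fields depend only on the eight transverse
coordinates $x^\mu$ and not on $x^j=(x^+,x^-)$. With
$Dx^j=dx^j+A^j$ we write
\begin{align}\label{KK}
G&=G_{jk}Dx^jDx^k+h_{\mu\nu}dx^\mu dx^\nu \ ,\nonumber\\
B&=\beta\,Dx^+\wedge Dx^-+W_+\wedge Dx^++W_-\wedge dx^-+\omega \ ,
\end{align}
where $A^j,W_j$ are transverse one-forms and $\omega$ is a transverse
two-form. We take $h$ positive definite, work where $G_{--}\neq0$,
and define
\begin{equation}
v=\sqrt{-\det G_{jk}} \ ,\qquad \Delta=v^2-\beta^2 \ ,\qquad
s=\mathrm{sign}\,G_{--} \ .
\end{equation}

The uniform gauge is $x^+=\tau$, $p_-=J>0$. We drop the total
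derivative $J\dot x^-$ and impose the second condition with a
multiplier $u_\tau$. The first order Lagrangian becomes
\begin{equation}
p_++p_\mu\dot x^\mu+(p_--J)u_\tau-\lambda_\tau\mH_\tau
-\lambda_\sigma\mH_\sigma \ .
\end{equation}
Solving the constraints for $p_+$ and $x'^-$ amounts to treating
$u_\sigma=x'^-$ as another auxiliary field. We may instead eliminate
$p_M$ and $\lambda_{\tau,\sigma}$ first. This gives the Nambu-Goto
Lagrangian with $dx^-$ replaced by the one-form $u$, minus $Ju_\tau$.
Let us introduce
\begin{align}
e&=d\tau+A^+ \ ,\qquad f=Jd\sigma+W_- \ ,\qquad \hat f=f+\beta e \ ,
\nonumber\\
w&=u+A^-+\frac{G_{+-}}{G_{--}}e \ ,\qquad
\mG_{\alpha\beta}=h_{\alpha\beta}-\frac{v^2}{G_{--}}e_\alpha e_\beta \ ,
\end{align}
where pull-backs are understood. Then the Lagrangian is
$-\ell+(\hat f\wedge w+\mN)_{\tau\sigma}$, with
\begin{align}
\ell^2&=-\det\mG\,(1+G_{--}\,w\mG^{-1}w) \ ,\nonumber\\
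\mN&=\frac{G_{+-}}{G_{--}}\,e\wedge f+W_+\wedge e+A^-\wedge f+\omega \ .
\label{N}
\end{align}
Put $z^\alpha=(-\hat f_\sigma,\hat f_\tau)$ and
$\nu=\hat f\mG^{-1}\hat f/G_{--}$. The equation for $w$ gives
$w=-\ell\,\mG z/(G_{--}\det\mG)$, and therefore
\begin{equation}
\ell^2(1+\nu)=-\det\mG \ ,\qquad
-\ell+(\hat f\wedge w)_{\tau\sigma}=-\ell(1+\nu) \ .
\end{equation}
For small generic gradients the sign of $-\det\mG$ is $s$. On this
branch we obtain
\begin{equation}\label{L}
\mL=-s\sqrt{-\det\hat G_{\alpha\beta}}+\mN_{\tau\sigma} \ ,\qquad
\hat G=h+\frac{f^2+2\beta\,ef-\Delta\,e^2}{G_{--}} \ .
\end{equation}
This is the static gauge action in the background T-dual along $x^-$,
as is known for the fundamental string \cite{KT,AvT2}.

To exclude mirrors we need the converse of this construction. We regard
$\hat G$ as a non-degenerate metric, and $\mN$ as a two-form, on the
ten-dimensional space with coordinates $(\tau,\sigma,x^\mu)$. Suppose
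that two Lagrangians of the form (\ref{L}) differ by a total
derivative, that is, by the pull-back of a closed two-form whose
coefficients depend on $x^\mu$. Then their square root terms differ by
a polynomial in the gradients. The radicand is
\begin{equation}
P(X,X')=\hat G(X,X')^2-\hat G(X,X)\hat G(X',X') \ ,
\end{equation}
evaluated on $X=\partial_\tau+\dot x^\mu\partial_\mu$ and
$X'=\partial_\sigma+x'^\mu\partial_\mu$. As a quadratic form in $X$,
$P$ has rank nine if $X'$ is not null, and rank one if $X'$ is null.
In particular it is not a perfect square. A non-zero polynomial
difference would make the square roots rational functions, so the
difference vanishes. Hence $s$ and $P$ agree in the two Lagrangians.

Since $P$ is known on an open set of two-planes, it is known for all
$X,X'$. The rank criterion then fixes the null cone of $\hat G$, and so
fixes $\hat G$ up to a factor. The normalization of $P$ restricts the
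factor to $\pm1$. Positivity of $h$, which is the inverse of the
transverse block of $\hat G^{-1}$, selects $+1$. For given $J$ we can
now read off $h,A^+,W_-,G_{--},\beta$ and $v$ from (\ref{L}).

The other fields are contained in $\mN$, which is known up to a closed
form. Locally such a form is
\begin{equation}
(c\,d\tau+d\chi)\wedge Jd\sigma+d\chi_0\wedge d\tau+d\chi_1 \ ,
\end{equation}
where $c$ is constant, $\chi,\chi_0$ are transverse functions and
$\chi_1$ is a transverse one-form. These are exactly the changes of
$B-Ju\wedge d\sigma$ generated by transformations of the type
\begin{equation}\label{triv}
x^-\to x^-+cx^++\chi \ ,\qquad B\to B+d\chi_0\wedge dx^++d\chi_1 \ .
\end{equation}
We conclude that \emph{for given $J$ the gauge fixed action determines
$G$ and $B$ up to (\ref{triv})}. The argument also applies when $A^j$
and $W_j$ are complex.

\section{Double Wick Rotation}\label{third}

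The double Wick rotation is $\tau=i\tilde\sigma$,
$\sigma=-i\tilde\tau$. We call a second background, denoted by tildes,
a \emph{mirror for the charge $q$} if for some $J,\tJ>0$
\begin{equation}\label{def}
\tilde\mL(x,\dot x,x')=\mL(x,-ix',i\dot x)+\text{total derivative} \ .
\end{equation}
We allow $J$, $\tJ$ and the total derivative to depend on $q$.

Under the rotation $e=i\tilde f/\tJ$ and $f=-iJ\tilde e$, provided that
$\tilde W_-=-i\tJ A^+$ and $\tilde A^+=iW_-/J$. Hence
\begin{equation}
\hat G=h+\frac{1}{G_{--}}\left(\frac{\Delta}{\tJ^2}\tilde f^2
+\frac{2J\beta}{\tJ}\tilde e\tilde f-J^2\tilde e^2\right) \ ,\qquad
\mN_{\tau\sigma}=-\mN_{\tilde\tau\tilde\sigma} \ .
\end{equation}
By the argument of section \ref{second}, a mirror must have
$\tJ^2/\tilde G_{--}=\Delta/G_{--}$ and $\tilde s=s$. This requires
$\Delta>0$. When this holds, comparison with (\ref{N}) and (\ref{L})
gives the mirror, uniquely up to (\ref{triv}):
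\begin{align}\label{map}
&(\tilde G_{++},\tilde G_{+-},\tilde G_{--},\tilde\beta)
=\frac1\Delta\left(J^2G_{++},J\tJ G_{+-},\tJ^2G_{--},J\tJ\beta\right) \ ,
\nonumber\\
&\tilde h=h \ ,\qquad\tilde\omega=-\omega \ ,\\
&\tilde A^+=\frac{i}{J}W_- \ ,\quad \tilde A^-=-\frac{i}{\tJ}W_+ \ ,\quad
\tilde W_+=iJA^- \ ,\quad\tilde W_-=-i\tJ A^+ \ .\nonumber
\end{align}
The exchange in the last line appeared at linear order in \cite{AvT2}.
The mirror can be chosen real precisely when $\tilde A^+$ and
$\tilde W_-$ are real and the imaginary part of $\tilde\mN$ is closed.
Thus \emph{a real mirror for the charge $q$ exists if and only if}
\begin{equation}\label{real}
\Delta>0 \ ,\qquad A^+=W_-=0 \ ,\qquad dA^-=dW_+=0 \ .
\end{equation}
The restriction $C^{(2)}_{\mu-}=0$ of \cite{K1} is a special case of
$W_-=0$. That paper also keeps the transverse string frame metric
fixed, which is the condition $\tilde h=h$ for $q=(1,0)$. Together with
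$\tilde h=h$ for $q=(n,1)$ it gives the invariance of (\ref{comb}). So
the problem raised there involves two charges.

Now let one real background be a mirror for different charges $q_r$,
$r=1,\dots,N$, with $N\geq2$. The $W_j$ are linear in $q$, so
(\ref{real}) and (\ref{triv}) allow us to set $A^j=W_j=0$ for all
charges. Note that
\begin{equation}
\Delta(q)=v_E^2M(q)-\beta(q)^2
\end{equation}
is a quadratic form in $q$, where the subscript $E$ refers to the
Einstein metric. By (\ref{GB}), the equations for $\tilde h$ and
$\tilde G_{--}$ say that for some function $\Omega>0$
\begin{equation}\label{multi}
\tilde h_E=\Omega h_E \ ,\qquad
\tilde M(q_r)=\frac{M(q_r)}{\Omega^2} \ ,\qquad
\tilde g_{E--}=\frac{\Omega\tJ_r^2}{\Delta(q_r)}\,g_{E--} \ .
\end{equation}
The last equation forces
\begin{equation}\label{ratio}
\Delta(q_r)=c_r\,\Theta(x)
\end{equation}
with positive constants $c_r$ and a single function $\Theta$.
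Conversely, if (\ref{ratio}) holds, the choice $J_r=\tJ_r=\sqrt{c_r}$
in (\ref{map}) shows that
\begin{equation}\label{univ}
\tilde\mT=\mT \ ,\quad\tilde g_{\mu\nu}=g_{\mu\nu} \ ,\quad
\tilde g_{jk}=\frac{g_{jk}}{\Theta} \ ,\quad
\tilde\beta(q)=\frac{\beta(q)}{\Theta} \ ,\quad
\tilde\omega(q)=-\omega(q)
\end{equation}
is a common mirror.

A quadratic form in two variables is fixed by its values on three
pairwise independent vectors. For $N\geq3$, (\ref{multi}) therefore
gives $\tilde M=M/\Omega^2$. Both determinants equal one, so
$\Omega=1$ and $\tilde\mT=\mT$. The metric and the two-forms then
follow from (\ref{map}). For the same reason (\ref{ratio}) extends to
all $q$.

To summarize, \emph{a set of charges has a common real mirror if and
only if each satisfies (\ref{real}) and the ratios of the
$\Delta(q_r)$ are constant. For three or more different charges the
mirror is (\ref{univ}), up to (\ref{triv}) and constant rescalings of
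$x^\pm$, and it is a mirror for every $q$ with $\Delta(q)>0$.} For two
charges the function $\Omega$ is not fixed. This freedom is what will
allow us to solve the field equations.

\section{Common Mirrors in Supergravity}\label{fourth}

Let $\gamma_1,\dots,\gamma_8$ be real symmetric $16\times16$ gamma
matrices and $\gamma_9=\gamma_1\cdots\gamma_8$. In an orthonormal frame
the chiral ten-dimensional matrices are
\begin{equation}
\Gamma_M=(1,\gamma_\mu,\gamma_9) \ ,\qquad
\bar\Gamma_M=(-1,\gamma_\mu,\gamma_9) \ .
\end{equation}
A slash denotes contraction with $\Gamma^M$. When the three-form fluxes
vanish, $F_1=dC^{(0)}$ and the self-dual five-form combine into
\begin{equation}\label{bisp}
\mS=e^\Phi\Big(F_M\bar\Gamma^M
+\frac{1}{2\cdot5!}F_{M_1\dots M_5}\bar\Gamma^{M_1\dots M_5}\Big) \ .
\end{equation}
Every real symmetric $16\times16$ matrix has a unique expansion of this
form. The three-form equations hold identically, and the remaining
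type IIB equations in the string frame are (see e.g.\ \cite{TW})
\begin{align}
R_{MN}+2\nabla_M\nabla_N\Phi&=\tfrac1{64}\tr(\mS\Gamma_M\mS\Gamma_N) \ ,
\label{E}\\
\slashed\nabla(e^{-\Phi}\mS)&=0 \ ,\label{M}\\
4\nabla^2e^{-\Phi}&=Re^{-\Phi} \ .\label{D}
\end{align}
Equation (\ref{M}) includes the Bianchi identities.

We consider original backgrounds with the following property.
\begin{itemize}
\item[(A)] The background solves the field equations with constant
$\mT$, with $b=C^{(2)}=0$ and with $A^j=0$. Every component of the
five-form has exactly one index along $x^\pm$.
\end{itemize}
From now on $g=g_{jk}dx^jdx^k+h$ is its Einstein metric and
$v^2=-\det g_{jk}$. The metric $g$ and the five-form solve
(\ref{E})--(\ref{D}) with $\Phi=0$ and a matrix $\mS_0$ that is a sum
of products of four different $\gamma_\mu$. With frame indices
$a,b\in\{0,9\}$ we have
\begin{equation}\label{S0}
[\gamma_9,\mS_0]=0 \ ,\qquad
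\Gamma^a\mS_0\Gamma_a=\Gamma^M\mS_0\Gamma_M=0 \ .
\end{equation}
Since $\Delta(q)=v^2M(q)$, the choice $J=\tJ=\sqrt{M(q)}$ in (\ref{map})
gives
\begin{equation}\label{gt}
\tilde G=\sqrt{M(q)}\;\tilde g \ ,\qquad\tilde B=0 \ ,\qquad
\tilde g\equiv v^{-2}g_{jk}dx^jdx^k+h \ .
\end{equation}

We first compare the geometries of $g$ and $\tilde g$. Take an
$x^\pm$-independent frame $E^a$ for $g_{jk}$, and the frame $E^a/v$ for
$\tilde g_{jk}$. Let $k_{ab}=\frac12E_a^jE_b^k\,dg_{jk}$, so that
$k^a{}_a=d\ln v$. Write $\check0=9$ and $\check9=0$. Then
\begin{equation}
\tilde k_{ab}=k_{ab}-\eta_{ab}\,d\ln v=k_{\check a\check b} \ .
\end{equation}
On $x^\pm$-independent spinors $\tn_\mu=\nabla_\mu$, while $\nabla_a$
and $\tn_a$ act as the matrices
\begin{equation}\label{spin}
\varpi_a=\tfrac12\bar\Gamma^b\slashed k_{ab} \ ,\qquad
\tilde\varpi_a=\gamma_9\varpi_{\check a} \ ,\qquad
\Gamma^a\varpi_a=-\Gamma^a\tilde\varpi_a=\tfrac12\ds\ln v \ .
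\end{equation}
If $\nabla^h$ is the transverse covariant derivative, which also acts
on the indices $a,b$, the non-zero Ricci components are
\begin{align}\label{Ric}
R_{ab}&=-\nabla^h\cdot k_{ab}-d\ln v\cdot k_{ab} \ ,\nonumber\\
R_{\mu\nu}&=R^h_{\mu\nu}-\nabla^h_\mu\nabla^h_\nu\ln v
-k_{ab\,\mu}k^{ab}{}_\nu \ .
\end{align}
By (\ref{E}) and (\ref{S0}), $R=R^a{}_a=0$, and the second equality
says that $(\nabla^h)^2v=0$. Replacing $k$ by $\tilde k$ and $v$ by
$1/v$ in (\ref{Ric}) we find
\begin{equation}\label{Rt}
\tilde R=R+4(\nabla^h)^2\ln v=-4(\partial\ln v)^2 \ .
\end{equation}

This settles the case of three charges. By section \ref{third} their
common mirror has constant $\mT$, no three-form flux, and Einstein
metric $\tilde g$. The stress tensor of any self-dual five-form is
traceless, so the field equations require $\tilde R=0$. Hence
\emph{a background of type (A) has a supergravity mirror for three
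different charges only if $v$ is constant}. In that case it is its own
mirror.

Next we recover the mirror of the fundamental string \cite{AvT2},
\begin{equation}\label{seed}
\tilde g \ ,\qquad e^{-\Phi}=v \ ,\qquad\mS=\mS_0 \ .
\end{equation}
By (\ref{Ric}), the left side of (\ref{E}) has components $R_{\mu\nu}$
and $R_{\check a\check b}$. The right side is invariant under
$(a,b)\to(\check a,\check b)$, because
$\Gamma_{\check a}=\gamma_9\Gamma_a$. So (\ref{E}) holds. Equation
(\ref{D}) is the first equality in (\ref{Rt}). Finally
$\Gamma^{\check a}=-\gamma_9\Gamma^a$ gives
$\Gamma^a\mS_0\tilde\varpi_a^T=\Gamma^a\mS_0\varpi_a^T$. With
(\ref{spin}) this yields (\ref{M}) in the form
\begin{equation}\label{DS0}
\mD\mS_0=\slashed\nabla\mS_0=0 \ ,\qquad
\mD\equiv\Gamma^M\tn_M+\ds\ln v \ .
\end{equation}

To accommodate a second charge we will change the dilaton and the
fluxes in (\ref{seed}) at fixed $\tilde g$. We use Killing spinors of
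the original background, which are complex solutions of
$\nabla_M\epsilon=\frac i8\mS_0\Gamma_M\epsilon$. Our second assumption
is the following.
\begin{itemize}
\item[(B)] There are non-zero Killing spinors
$e^{i\kappa_jx^j}\epsilon_1(x^\mu)$ and
$e^{-i\kappa_jx^j}\epsilon_2(x^\mu)$, with real constant
$\kappa\neq0$, such that
\begin{equation}
\gamma_9\epsilon_I^*=\epsilon_I \ ,\qquad
\epsilon_I^\dagger\Gamma_M\epsilon_L=\tfrac12\delta_{IL}K_M \ ,
\end{equation}
where $K=K^j\partial_j$ has constant components and $\kappa_jK^j=0$.
\end{itemize}
The one-form $K_{\check a}E^a/v=\pm\iota_K(dx^+\wedge dx^-)$ is constant
and annihilates $K$, so it is a constant multiple of $\kappa$.
Rescaling the spinors, and exchanging them if necessary, we arrange
that $\kappa_a=K_{\check a}/2v$.

Put $\psi=\epsilon_1+i\epsilon_2$ and $V_M=\psi^T\Gamma_M\psi$. Using
$\gamma_9\psi^*=\epsilon_1-i\epsilon_2$ and
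$\epsilon_I^T=\epsilon_I^\dagger\gamma_9$, we obtain from (B)
\begin{align}\label{psi}
&\nabla_\mu\psi=\frac i8\mS_0\gamma_\mu\psi \ ,\qquad
\nabla_a\psi=\frac i8\mS_0\Gamma_a\psi
-\frac{i}{2v}K_{\check a}\gamma_9\psi^* \ ,\nonumber\\
&\psi^\dagger\Gamma_M\psi=K_M \ ,\qquad K_\mu=0 \ ,\qquad V_a=0 \ .
\end{align}
These are the only consequences of (B) that we need. By (\ref{spin}),
$\psi$ satisfies a covariant equation in the mirror metric,
\begin{equation}\label{key}
\tn_M\psi=\frac i8\mS_0\Gamma_M\psi-\frac{i}{2v}K_M\psi^* \ .
\end{equation}
Contracting its $a$ components with $\Gamma^a$, and using (\ref{S0})
and (\ref{spin}), gives
\begin{equation}\label{dv}
\ds v\,\psi=i\slashed K\psi^* \ .
\end{equation}
Equation (\ref{key}) also shows that $\tn_MV_N$ is symmetric. Hence
there is a complex function $\zeta(x^\mu)$ with
\begin{equation}\label{hess}
\partial_M\zeta=iV_M \ ,\qquad
\tn_M\tn_N\zeta=-\frac14\psi^T\Gamma_M\mS_0\Gamma_N\psi
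+\frac{K_MK_N}{v} \ .
\end{equation}
The Fierz identity $\Gamma^M_{(\alpha\beta}\Gamma_{M\,\gamma)\delta}=0$
implies
\begin{align}\label{fierz}
&\ds\zeta\,\psi=0 \ ,\qquad\ds\zeta^*\psi=2i\slashed K\psi^* \ ,\qquad
\Gamma^M\psi\psi^T\Gamma_M=-\tfrac12\slashed V \ ,\nonumber\\
&(\partial\zeta)^2=0 \ ,\qquad\partial\zeta\cdot\partial\zeta^*=-2K^2 \ .
\end{align}
Comparing with (\ref{dv}) we see that
$\ds(\mathrm{Re}\,\zeta-v)\psi=0$. The slash of a non-zero real
transverse vector is invertible, and $\psi$ vanishes nowhere. So we can
choose the integration constant such that
\begin{equation}\label{Re}
\mathrm{Re}\,\zeta=v \ ,\qquad
\frac1\zeta+\frac1{\zeta^*}=\frac{2v}{|\zeta|^2} \ .
\end{equation}
The constant in $\mathrm{Im}\,\zeta$ remains free, and we call it
$\xi$. Note also that $(\partial v)^2=-K^2$, so $v$ is not constant if
$K$ is timelike.

Consider now the real configuration
\begin{equation}\label{sol}
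\tilde g \ ,\qquad e^{-\Phi}=\frac{v}{|\zeta|} \ ,\qquad
\mS=\mS_0-8\left(\frac{\psi\psi^T}{\zeta}+\cc\right) \ .
\end{equation}
We check the three field equations, using that (\ref{seed}) solves
them.

Relative to (\ref{seed}), the left side of (\ref{E}) changes by
\begin{equation}
\tn_M\tn_N\ln\zeta+\cc
=\frac{\tn_M\tn_N\zeta}{\zeta}+\frac{V_MV_N}{\zeta^2}+\cc \ ,
\end{equation}
and the right side changes by
\begin{equation}
\left(-\frac{\psi^T\Gamma_M\mS_0\Gamma_N\psi}{4\zeta}
+\frac{V_MV_N}{\zeta^2}+\cc\right)+\frac{2K_MK_N}{|\zeta|^2} \ .
\end{equation}
These agree by (\ref{hess}) and (\ref{Re}).

Equation (\ref{M}) reads $\mD\mS=\ds\ln|\zeta|\,\mS$. Define the real
matrix $\mW=i\slashed K(\psi^*\psi^T-\psi\psi^\dagger)$. From
(\ref{key}), (\ref{dv}) and (\ref{fierz}),
\begin{align}
\mD(\psi\psi^T)&=-\frac{i}{2v}\slashed K\psi^*\psi^T
+\frac i8\Gamma^M\psi\psi^T\Gamma_M\mS_0
-\frac{i}{2v}\slashed K\psi\psi^\dagger
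+\frac iv\slashed K\psi^*\psi^T\nonumber\\
&=-\frac1{16}\ds\zeta\,\mS_0+\frac{\mW}{2v} \ .
\end{align}
The derivative of $1/\zeta$ does not contribute to $\mD\mS$, because
$\ds\zeta\,\psi=0$. With (\ref{DS0}) and (\ref{Re}) we get
\begin{equation}
\mD\mS=\ds\ln|\zeta|\,\mS_0-\frac{8\mW}{|\zeta|^2} \ .
\end{equation}
On the other hand (\ref{fierz}) gives
\begin{equation}
\ds\ln|\zeta|\,(\mS-\mS_0)
=-\frac{4}{|\zeta|^2}\left(\ds\zeta^*\psi\psi^T+\cc\right)
=-\frac{8\mW}{|\zeta|^2} \ ,
\end{equation}
which proves (\ref{M}).

Equation (\ref{D}) reduces to $L|\zeta|^{-1}=0$, where
$L=\tn^2+2\,\partial\ln v\cdot\partial$. The trace of (\ref{hess}) is
$\tn^2\zeta=K^2/v$, and $\partial v\cdot\partial\zeta=-K^2$. Thus
$L\zeta=-K^2/v$ and
\begin{equation}
|\zeta|\,L|\zeta|^{-1}
=-\frac12\left(\frac{L\zeta}{\zeta}+\cc\right)
+\frac{\partial\zeta\cdot\partial\zeta^*}{2|\zeta|^2}
=\frac{K^2}{|\zeta|^2}-\frac{K^2}{|\zeta|^2}=0 \ .
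\end{equation}
Hence (\ref{sol}) is a real solution of type IIB supergravity. It is
smooth wherever $v>0$.

It remains to find the axion. Write $\zeta=|\zeta|e^{i\vartheta}$, so
that $e^{-\Phi}=\cos\vartheta$. From (\ref{bisp}),
\begin{equation}
e^\Phi F_M=\tfrac1{16}\tr(\Gamma_M\mS)
=-\mathrm{Re}\,\frac{V_M}{\zeta}=-\partial_M\vartheta \ .
\end{equation}
We can therefore take $C^{(0)}=-\sin\vartheta$, which gives
\begin{equation}\label{tau}
\mT=i\,\frac{\zeta}{|\zeta|} \ ,\qquad e^{-2\Phi}+(C^{(0)})^2=1 \ .
\end{equation}
By (\ref{GB}), the strings with charges $(1,0)$ and $(0,1)$ both couple
to the metric $\tilde g$ in this solution.

Finally let $q_1,q_2$ be any two different charges. Let $M$ be the
constant form of the original background, and let $g_E',M',F_5'$ be the
fields of (\ref{sol}). Choose $\Lambda\in SL(2,\mathbb R)$ and $c>0$
such that
\begin{equation}
\Lambda q_1=c\sqrt{M(q_1)}\,(1,0) \ ,\qquad
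\Lambda q_2=\pm c\sqrt{M(q_2)}\,(0,1) \ .
\end{equation}
The condition $\det\Lambda=1$ fixes $c$ and the sign. The
$SL(2,\mathbb R)$ and scaling symmetries of the classical field
equations show that
\begin{equation}\label{final}
\tilde M(q)=M'(\Lambda q) \ ,\qquad\tilde g_E=g_E'/c \ ,\qquad
\tilde F_5=F_5'/c^2
\end{equation}
is again a real solution. It obeys
$\sqrt{\tilde M(q_r)}\,\tilde g_E=\sqrt{M(q_r)}\,\tilde g$ for $r=1,2$,
which is the mirror condition (\ref{gt}).

We have arrived at our main result. \emph{Let a background satisfy (A)
and (B). For any two different charges, (\ref{sol}) and (\ref{final})
give a family of real type IIB solutions, labelled by
$\xi\in\mathbb R$, that are mirrors for both charges. If $K$ is
timelike, no real type IIB solution is a mirror for three different
charges.}

\section{$AdS_5\times S^5$ and LLM Geometries}\label{fifth}

For $AdS_5\times S^5$ of unit radius we have
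\begin{align}
g&=-Z^2dt^2+Y^2d\varphi^2+h \ ,\qquad Z=\cosh\rho \ ,\quad
Y=\cos\theta \ ,\nonumber\\
h&=d\rho^2+\sinh^2\!\rho\,dn_1^2+d\theta^2+\sin^2\!\theta\,dn_2^2 \ ,
\end{align}
where $n_1,n_2$ are unit vectors in $\mathbb R^4$. Here $v=ZY$ and
$\mS_0=4\Pi$ with $\Pi=\gamma_1\gamma_2\gamma_3\gamma_4$, so (A) holds.
We verify (\ref{psi}) explicitly.

Let $\psi_0$ be the unit spinor with
$\gamma_l\gamma_{l+4}\psi_0=i\psi_0$ for $l=1,\dots,4$. Then
$\gamma_9\psi_0=\psi_0$. The spinors $\psi_0^*$ and $\Pi\psi_0$ both
have all four eigenvalues $-i$. Hence $\psi_0^T\psi_0=0$, and we can fix
the phase by $\Pi\psi_0=\psi_0^*$. Write
$\slashed n_1=n_1^l\gamma_l$ and $\slashed n_2=n_2^l\gamma_{l+4}$, and
use the frame that is parallel along radial geodesics in each factor
of $h$. The connection $\nabla_\mu-\frac i2\Pi\gamma_\mu$ is flat, since
the background is maximally supersymmetric. Parallel transport of
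$\psi_0$ from the origin gives
\begin{equation}\label{psiAdS}
\psi=U_1U_2\psi_0 \ ,\qquad
U_1=e^{\frac i2\rho\,\Pi\slashed n_1} \ ,\qquad
U_2=e^{\frac i2\theta\,\Pi\slashed n_2} \ .
\end{equation}
The matrices $U_1,U_2$ commute. Both are inverted by complex
conjugation and by conjugation with $\gamma_9$. Transposition and
conjugation with $\Pi$ invert $U_1$ and fix $U_2$. It follows that
\begin{align}\label{alg}
\psi^*&=\Pi U_2^{-2}\psi=(Y\Pi+i\ds Y)\psi \ ,\nonumber\\
\gamma_9\psi^*&=\Pi U_1^{-2}\psi=(Z\Pi-i\ds Z)\psi \ ,
\end{align}
and, since odd products of the $\gamma_\mu$ change chirality,
\begin{equation}
V_0=V_9=0 \ ,\qquad K_0=\psi_0^\dagger U_1^2\psi_0=Z \ ,\qquad
K_9=\psi_0^\dagger U_2^2\psi_0=Y \ .
\end{equation}
The first line of (\ref{alg}) gives
$K_\mu=-iY\partial_\mu V_0+iV_0\partial_\mu Y=0$. Since
$\varpi_0=-\frac12\ds\ln Z$ and $\varpi_9=\frac12\gamma_9\ds\ln Y$, the
two lines of (\ref{alg}) are the $a=9$ and $a=0$ equations in
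(\ref{psi}). So (\ref{psi}) holds, and $K^2=Y^2-Z^2$ is negative away
from the origin.

Moreover $\partial_\mu(\psi^T\Pi\psi)=iV_\mu$ and
$\psi^T\Pi\psi=\psi_0^\dagger U_1^2U_2^2\psi_0$. Evaluating this
expression we obtain the solution in closed form,
\begin{align}\label{AdS}
\tilde g&=-\frac{dt^2}{\cos^2\theta}+\frac{d\varphi^2}{\cosh^2\rho}+h \ ,
\qquad\mT=i\frac{\zeta}{|\zeta|} \ ,\qquad
\mS=4\Pi-16\,\mathrm{Re}\,\frac{\psi\psi^T}{\zeta} \ ,\nonumber\\
\zeta&=\cosh\rho\cos\theta
+i\left(\sinh\rho\sin\theta\;n_1\cdot n_2+\xi\right) \ .
\end{align}
The metric is that of \cite{AvT1}, including its singularity at
$\theta=\pi/2$. For $\xi\to\infty$, after a constant shift of the
dilaton, the whole solution reduces to theirs. At finite $\xi$ the
dilaton and the fluxes break $SO(4)\times SO(4)$ to the diagonal
subgroup. The $SL(2,\mathbb R)$ transformation
$\mT\to n+\lambda\mT$, $\lambda>0$, combined with a rescaling that
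keeps the string frame metric fixed, makes (\ref{comb}) equal to
$\lambda^2$ for any prescribed $n$. This is the compensating axion
discussed in \cite{K1}.

We turn to the LLM geometries \cite{LLM} defined by concentric rings,
\begin{align}
g&=-H^2(dt+\mathcal V d\phi)^2+H^{-2}(dy^2+dr^2+r^2d\phi^2)
+\rho_1^2dn_1^2+\rho_2^2dn_2^2 \ ,\nonumber\\
y&=\rho_1\rho_2 \ ,\qquad H^2=\rho_1^2+\rho_2^2 \ ,
\end{align}
where all functions depend on $r$ and $y$. We take $x^\pm$ to be
unimodular combinations of $t$ and $\phi$. Each term of the five-form,
given in equations (2.2) and (2.9)--(2.11) of \cite{LLM}, contains
exactly one of $dt$ and $d\phi$. So (A) holds, with $v=r$.

We use the following known facts \cite{LLM,ST,LM}. The $t$-independent
Killing spinors form two multiplets of $SO(4)\times SO(4)$, which for a
suitable orientation of the spheres are
$(\mathbf2,\mathbf1;\mathbf2,\mathbf1)$ and
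$(\mathbf1,\mathbf2;\mathbf1,\mathbf2)$. They have opposite chirality
in the $(r,\phi)$ plane. They generate two mutually commuting copies of
$\mathfrak{su}(2|2)$ whose common central element is $\partial_t$.

Each multiplet contains one singlet of the diagonal $SO(4)$. We take
these singlets as our two Killing spinors. Each has a definite charge
$\kappa=\kappa_\phi d\phi$. Contracting the $a$ components of the
Killing spinor equation with $\Gamma^a$ gives
\begin{equation}
(\ds\ln r+2i\kappa_\phi\,\ds\phi)\,\epsilon_I=0 \ .
\end{equation}
Thus $\kappa_\phi=\pm\frac12$ according to the chirality, and the two
charges are opposite. The antilinear involution
$\epsilon_I\to\gamma_9\epsilon_I^*$ preserves the Killing spinor
equation at fixed $\kappa$ and commutes with $SO(4)\times SO(4)$. It
therefore fixes each singlet after a choice of phase.

The mixed bilinear $\epsilon_1^\dagger\Gamma_M\epsilon_2$ vanishes
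because the two superalgebras commute. Each diagonal bilinear is a
bosonic generator invariant under the diagonal $SO(4)$, and hence a
multiple of $\partial_t$. The two multiples have the same sign, since
$\epsilon_I^\dagger\epsilon_I>0$, and we normalize them to be equal.
This proves (B), with $K\propto\partial_t$ timelike.

We can also determine $\zeta$. The reality condition makes
$\epsilon_I^T\gamma_\mu\epsilon_L$ imaginary, so
$\partial_\mu\mathrm{Im}\,\zeta=2i\epsilon_1^T\gamma_\mu\epsilon_2$.
This is the diagonal singlet in $(\mathbf2,\mathbf2;\mathbf2,\mathbf2)$,
and therefore $\mathrm{Im}\,\zeta=\alpha(r,y)\,n_1\cdot n_2+\xi$. The
condition $(\partial\zeta)^2=0$ becomes
\begin{equation}
\partial_r\alpha=0 \ ,\qquad
(\partial_y\alpha)^2(n_1\cdot n_2)^2
+\frac{\alpha^2}{y^2}\left[1-(n_1\cdot n_2)^2\right]=1 \ ,
\end{equation}
so that $\alpha=\pm y$. Absorbing the sign into $n_2$ we find
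\begin{equation}
\zeta=r+i\,(y\;n_1\cdot n_2+\xi) \ ,
\end{equation}
independently of the radii of the rings. For the unit disk
$r=\cosh\rho\cos\theta$ and $y=\sinh\rho\sin\theta$, in agreement with
(\ref{AdS}). Every concentric LLM geometry therefore has real
supergravity mirrors for any two values of the electric flux, and has
none for three.

\end{document}
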